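\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\CM{\mathcal C}
\def\D{\mathcal D}
\def\G{\mathcal G}
\def\O{\mathcal O}
\def\Sc{\mathcal S}
\def\Tc{\mathcal T}
\def\V{\mathcal V}
\def\gl{\mathfrak{gl}}
\def\la{\lambda}
\def\ep{\epsilon}
\def\sv{\mathsf v}
\def\sw{\mathsf w}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bethe algebras associated with nilpotent matrices]
{The $\gl_N$ Bethe algebras associated with nilpotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin, Tarasov and Varchenko factorized the action of the Bethe algebra of a
nilpotent $2\times2$ matrix into a finite-dimensional part and the action of the
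Bethe algebra of the zero matrix. We prove that their theorem extends to a nilpotent
$N\times N$ matrix if and only if the matrix has rank at most one or has Jordan type
$(3)$ or $(2,2)$. For a given partition, the factorization holds for all nilpotent
matrices if and only if no three hooks of the partition have equal length.
\end{abstract}

\maketitle

\section{Introduction}

An $N\times N$ matrix $K$ determines a commutative subalgebra $\B$ of $U(\gl_N[t])$,
the Bethe algebra of the Gaudin model \cite{T}. We study its action on the module
$\V^S=((\C^N)^{\otimes n}\otimes\C[z_1,\dots,z_n])^{S_n}$.

For $K=0$ the algebra, denoted $\B^0$, preserves the $\gl_N$-isotypical components
$\V^{S,0}_\la$ of $\V^S$. By \cite{MTV2}, its image $\B^0_\la$ in $\End\V^{S,0}_\la$ is
the algebra of functions on a Schubert cell $\Omega_\la$, and
$\V^{S,0}_\la\simeq L_\la\otimes\B^0_\la$, where $L_\la$ is the irreducible
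$\gl_N$-module with highest weight $\la$. Diagonal matrices with distinct eigenvalues
are treated in \cite{MTV3}.

For nilpotent $K$, the isotypical components deform to $\B$-submodules $\V^S_\la$. Let
$\B_\la$ be the image of $\B$ in $\End\V^S_\la$, and let $\A_\la$ be its image in the
endomorphisms of the evaluation module $L_\la(0)$. We say that the pair $(K,\la)$
{\it factorizes} if there are compatible graded isomorphisms of algebras and of modules
\[
\B_\la\simeq\A_\la\otimes\B^0_\la,\qquad \V^S_\la\simeq L_\la(0)\otimes\B^0_\la .
\]
The main result of \cite{MTV1} is that for $N=2$ and $K\ne0$ every pair factorizes, and
$\V^S_\la$ is the regular representation of $\B_\la$. That paper also poses the problem of
expressing the action of $\B$ on $\V^S$, for other matrices $K$, through the action of
$\B^0$ on $\V^S$ and the actions of $\B$ on the modules $L_\la(0)$.

We determine how far this result extends. The statement about the regular
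representation holds for all $N$ and all regular matrices, Theorem~\ref{regular}. For
the factorization we give a sufficient condition valid for all $N$, $K$ and $\la$,
Theorem~\ref{criterion}. We then show that the condition is sharp in two senses.
\begin{itemize}
\item For a given nilpotent $K$, all pairs $(K,\la)$ factorize if and only if $K$ has
rank at most one, or has Jordan type $(3)$ or $(2,2)$, Theorem~\ref{main}.
\item For a given $\la$, the pairs $(K,\la)$ factorize for all $N$ and all nilpotent $K$
if and only if no three hooks of $\la$ have equal length, Theorem~\ref{hooks}.
\end{itemize}
In particular, for the principal nilpotent matrix the theorem of \cite{MTV1} is true
for $N=3$ and false for every $N\ge4$. In our counterexamples $\B_\la$ is not a tensor
product of a finite-dimensional algebra and a polynomial algebra, even as an abstract
algebra. We do not decide whether the condition of Theorem~\ref{criterion} is necessary
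for each individual pair.

Section~\ref{sBethe} relates $\B$ to the Calogero--Moser space, and Section~\ref{sAct}
describes the modules $\V^S_\la$. In Section~\ref{sIso} we construct the isomorphisms
from Hamiltonian vector fields. Section~\ref{sHooks} treats a fixed partition.
Sections~\ref{sCurves} and \ref{sMon} develop an obstruction for a fixed matrix, which is
applied in Section~\ref{sComp}.

For regular $K$, Feigin, Frenkel and Rybnikov \cite{FFR} proved that tensor products of
irreducible evaluation modules at distinct points are cyclic $\B$-modules.
Theorem~\ref{regular} is a counterpart of their result for $\V^S$, and follows quickly from
\cite{EG} and \cite{MTV4}. Schubert cells inside the Calogero--Moser space were studied in
\cite{W} and \cite{B}.

\section{Bethe algebra and Calogero--Moser space}\label{sBethe}

\subsection{The universal differential operator}
Let $V=\C^N$ and $\V=V^{\otimes n}\otimes\C[z_1,\dots,z_n]$. The group $S_n$ permutes
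the tensor factors together with the variables, and $\V^S$ is the space of invariants. The
series $e_{ij}(u)=\sum_{s\ge0}(e_{ij}\otimes t^s)u^{-s-1}$ acts on $\V$ as
$\sum_ae_{ij}^{(a)}/(u-z_a)$. The algebra $\B$ is generated by the coefficients $B_{ij}$ of
the row determinant
\[
\D=\operatorname{rdet}\bigl(\delta_{ij}\partial-K_{ij}-e_{ji}(u)\bigr)
=\partial^N+\sum_{i=1}^N\sum_{j\ge0}B_{ij}u^{-j}\partial^{N-i},\qquad\partial=d/du .
\]
For $J\subset\{1,\dots,n\}$ put $\alpha_J=\sum_{\sigma\in S_J}(-1)^\sigma\sigma$. On $\V$ we have
\begin{equation}\label{capelli}
v^N+\sum_{i,j}B_{ij}u^{-j}v^{N-i}
=\det(v-K)\sum_J(-1)^{|J|}\alpha_J\prod_{a\in J}(u-z_a)^{-1}(v-K^{(a)})^{-1},
\end{equation}
where $\alpha_J$ permutes only the tensor factors. For diagonal $K$ this is the Capelli
identity \cite[Theorem 2.1]{MTV5} restricted to $V^{\otimes n}$. The general case follows,
since both sides are polynomial and $GL_N$-equivariant in $K$.

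\subsection{Cherednik algebra}
Let $H_\hbar$ be the $\C[\hbar]$-algebra generated by $S_n$, commuting elements
$x_1,\dots,x_n$ and commuting elements $y_1,\dots,y_n$. The group permutes both families, and
\[
[y_a,x_b]=-s_{ab}\quad(a\ne b),\qquad[y_a,x_a]=\hbar+\sum_{b\ne a}s_{ab},
\]
where $s_{ab}$ are the transpositions. Set $\deg x_a=1$ and $\deg y_a=-1$. Let $Z$ be the
center of $H=H_\hbar/\hbar H_\hbar$, and $\CM=\operatorname{Spec}Z$. Let $e$ and $e'$ be the
symmetrizing idempotents of $S_n$ and of the stabilizer of $1$. We use the following
results of \cite{EG}, see in particular Theorem 11.16 there.
\begin{enumerate}
\item[(a)] The variety $\CM$ is smooth of dimension $2n$, and the bracket on $Z$ induced by
$\hbar^{-1}[\ ,\ ]$ is symplectic. The algebra $Z$ is finite over
$\C[x]^{S_n}\otimes\C[y]^{S_n}$.
\item[(b)] We have $Z\simeq eHe$, the $Z$-module $He$ is projective, and $H=\End_Z(He)$.
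Thus $\Tc=e'He$ is a vector bundle on $\CM$ with dual $eHe'$. Its rank is $n$.
\item[(c)] The endomorphisms $X=x_1$, $Y=y_1$ of $\Tc$ identify $\CM$ with the
Calogero--Moser space of conjugacy classes of pairs of $n\times n$ matrices such that
$[Y,X]+1$ has rank one. We have $\tr Y^l=\sum_ay_a^l$, and the symplectic form is
proportional to $\tr dX\wedge dY$.
\end{enumerate}
On $\Tc$ we have $[Y,X]+1=ne=\sv\sw$, where $\sv=e\in\Tc$ and $\sw\in\Tc^*$.

By \cite[Theorem 2.5]{MTV4}, the algebra $Z$ is generated by the coefficients of the series
\[
\Psi=\sum_J(-1)^{|J|}\prod_{a\in J}(u-x_a)^{-1}\,\alpha_J\prod_{a\in J}(v-y_a)^{-1}
=1+\sum_{i,j\ge1}\psi_{ij}u^{-j}v^{-i}.
\]
(The theorem is stated for $\prod_a(u-x_a)\,\Psi\prod_a(v-y_a)$. The two extra factors are
recovered from the power sums $-\psi_{1j}$ and $-\psi_{i1}$.) We have $\deg\psi_{ij}=j-i$.
The anti-involution of $H$ which exchanges $x_a$ with $y_a$ and fixes all $s_{ab}$ gives an
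involution $\iota$ of $\CM$ exchanging $\psi_{ij}$ with $\psi_{ji}$.

Let $y_a$ act on $V^{\otimes n}$ as $K^{(a)}$, and induce from $\C[y]\rtimes S_n$ to $H_\hbar$.
The induced module is $\V[\hbar]$ with the Dunkl action
\begin{equation}\label{dunkl}
x_a=z_a,\qquad
y_a=\hbar\frac{\partial}{\partial z_a}+K^{(a)}+\sum_{b\ne a}\frac1{z_a-z_b}(P_{ab}-s_{ab}),
\end{equation}
where $P_{ab}$ exchanges two tensor factors and does not move the variables. At $\hbar=0$,
the series $\Psi$ and the sum over $J$ in \eqref{capelli} are both $\C[z]$-linear, and they
agree on $V^{\otimes n}$. So they are equal. Therefore $Z$ and $\B$ have the same image in
$\End\V$.

\subsection{Regular matrices}

\begin{thm}\label{regular}
Let $K$ be a matrix with a cyclic vector, and $\chi$ its characteristic polynomial. Then
the image of $\B$ in $\End\V^S$ is the algebra of functions on the zero scheme of the
section $\chi(Y)\sv$ of $\Tc$, and $\V^S$ is its regular representation.
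\end{thm}
\begin{proof}
We have $V^{\otimes n}=\C[y]/\langle\chi(y_1),\dots,\chi(y_n)\rangle$. Hence
$\V=He/\sum_aH\chi(y_a)e$ and $\V^S=eHe/eHe'\chi(y_1)e$. Now apply (b).
\end{proof}

\section{Actions of $\B$ and $\B^0$ on $\V^S$}\label{sAct}

\subsection{Nilpotent matrices}
From now on $K$ is nilpotent of rank $r$, with Jordan blocks of sizes
$\nu_1\ge\nu_2\ge\cdots$. Put $\Sigma_j=\nu_1+\dots+\nu_j$, so that $\Sigma_j=0$ for $j\le0$
and $\Sigma_j=N$ for large $j$. Define
\[
N_k=N-k-\min\{j\ge1\mid\Sigma_j-j\ge k\},\qquad k=1,\dots,r .
\]
Then $N-2=N_1>\dots>N_r\ge0$. If $r\ge2$, then $N_2=N-3$ for $\nu_1\ge3$ and $N_2=N-4$ for
$\nu_1=2$. Thus $N_2=0$ exactly for the Jordan types $(3)$ and $(2,2)$.

Choose a semisimple matrix $\rho$ with integer eigenvalues such that $[\rho,K]=K$. Grade
$\V$ by the degree in $z$ minus the eigenvalue of $\sum_a\rho^{(a)}$. Then $\V$ is a graded
$H$-module, bounded below, with finite-dimensional components.

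Set $B_{ij}=0$ for $i>N$. The element $\psi_{ij}$ acts on $\V$ as
\begin{equation}\label{Bij}
B_{ij}=\sum_{k=1}^{\min(i,j)}(-1)^k\sum_{|J|=k}h_{j-k}(z_J)\,W_{i,J},\qquad
W_{i,J}=\alpha_J\,h_{i-|J|}(K_J).
\end{equation}
Here $h_l(z_J)$ and $h_l(K_J)$ are the complete symmetric polynomials in $z_a$ and in
$K^{(a)}$, $a\in J$. The term with $k=i$ is the generator $B^0_{ij}$ of $\B^0$.

Put $\theta=u\partial$ and $(\theta)_l=\theta(\theta-1)\cdots(\theta-l+1)$. With $B_{00}=1$, we have
\[
u^N\D=\sum_ku^kP_k(\theta),\qquad P_k(\theta)=\sum_{i-j=k}B_{ij}\,(\theta)_{N-i}.
\]

\begin{lem}\label{vanish}
We have $W_{i,J}=0$ for $i>\Sigma_{|J|}$. On $\V$ we have $P_k=0$ for $k>r$, and
$\deg P_k\le N_k$ for $1\le k\le r$.
\end{lem}
\begin{proof}
The Smith form of $v-K$ is $\operatorname{diag}(v^{\nu_1},v^{\nu_2},\dots,1,\dots,1)$. So the
$k$-th exterior power of $(v-K)^{-1}$ has a pole of order at most $\Sigma_k$. This is the
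first claim. It gives $B_{ij}=0$ for $i>\Sigma_j$, which implies the second.
\end{proof}

\subsection{Schubert cells}
Let $\la$ be a partition of $n$ with at most $N$ parts, and $d_i=\la_i+N-i$. The cell
$\Omega_\la$ consists of the spaces of polynomials with a basis
$u^{d_i}+\sum_mf_{im}u^{d_i-m}$, $i=1,\dots,N$, where $1\le m\le d_i$ and
$d_i-m\notin\{d_1,\dots,d_N\}$. Its algebra of functions is $\O_\la=\C[f_{im}]$, with
$\deg f_{im}=m$. The number of coordinates of degree $m$ is the number of hooks of $\la$ of
length $m$.

By \cite[Theorems 5.3 and 5.6]{MTV2}, there are graded isomorphisms $\B^0_\la\simeq\O_\la$ and
$\V^{S,0}_\la\simeq L_\la\otimes\O_\la$, the second up to a shift of degree. They take $\D$, for
$K=0$, to the monic operator annihilating the basis above. In particular,
\begin{equation}\label{P0}
P_0(\theta)=\prod_{i=1}^N(\theta-d_i).
\end{equation}
Thus $\Omega_\la$ is a closed subvariety of $\CM$. By Schur--Weyl duality it does not depend
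on $N$.

Let $p_\la$ be the origin of $\Omega_\la$, and $\Theta=\bigoplus_m\Theta_m$ the tangent space to
$\Omega_\la$ at $p_\la$. Along a vector $\xi=\sum_ic_i\,\partial/\partial f_{im}\in\Theta_m$, the
operator $u^N\D$ varies by $u^{-m}Q_\xi(\theta)$, where
\begin{equation}\label{Q}
Q_\xi(\theta)=\sum_{j=1}^Nd\psi_{j,j+m}(\xi)\,(\theta)_{N-j},\qquad
Q_\xi(d_i)=-c_iP_0(d_i-m).
\end{equation}
Here $c_i=0$ if there is no coordinate $f_{im}$. So $Q_\xi$ determines $\xi$.

\subsection{Deformed isotypical components}
Let $\V^S_\la\subset\V^S$ be the joint generalized eigenspace of $B_{11},\dots,B_{NN}$ with the
eigenvalues given by \eqref{P0}. Choose homogeneous polynomials $w_1,\dots,w_n$ in the elements
$\psi_{ij}$, $j>i$, which restrict to the coordinates on $\Omega_\la$.

\begin{lem}\label{family}
We have $\V^S=\bigoplus_\la\V^S_\la$. The module $\V^S_\la$ is free over $\C[w_1,\dots,w_n]$, and
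$\V^S_\la/\sum_aw_a\V^S_\la\simeq L_\la(0)$ as a $\B$-module. The quotient of $\B_\la$ by its
nilradical is $\O_\la$.
\end{lem}
\begin{proof}
Consider the decreasing filtration of $\V^S$ by the degree in $z$. It is finite on each
graded component. By \eqref{Bij}, for $j\ge i$ the lowest term of $B_{ij}$ is $B^0_{ij}$. This
gives the decomposition, and shows that $\operatorname{gr}\V^S_\la=L_\la\otimes\O_\la$ with the
$w_a$ acting as the coordinates. Hence $\V^S_\la$ is free, and its quotient by the $w_a$ is the
first nonzero quotient of the filtration. There $t\gl_N[t]$ acts by zero, so this quotient is
$L_\la(0)$.

Next consider the finite filtration by the eigenvalues of $\sum_a\rho^{(a)}$. By \eqref{Bij},
the associated graded $Z$-module of $\V^S_\la$ is $\V^{S,0}_\la$. So the annihilator of
$\V^S_\la$ lies between the ideal of $\Omega_\la$ and a power of that ideal.
\end{proof}

The lemma gives an epimorphism $\B_\la\to\A_\la$. We say that $\B_\la$ {\it splits} if it is
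isomorphic, as an abstract algebra, to a tensor product of a finite-dimensional algebra and
a polynomial algebra. If $(K,\la)$ factorizes, then $\B_\la$ splits.

\begin{lem}\label{split}
If $\B_\la$ splits, then every $\xi\in\Theta_m$ is the value at $p_\la$ of a derivation of
$\B_\la$ of degree $-m$.
\end{lem}
\begin{proof}
By Lemma~\ref{family}, the polynomial factor maps isomorphically onto $\O_\la$. So some
derivation has the value $\xi$. Take its homogeneous component of degree $-m$.
\end{proof}

\section{Isomorphisms}\label{sIso}

\subsection{Lifts of Hamiltonian vector fields}
Call a pair $(i,j)$ with $i>j\ge1$ {\it admissible} if $i>N$ or $i-1>\Sigma_{j-2}$. The next
proof uses a first-order deformation in the way familiar from the involutivity of
characteristic varieties \cite{G}.

\begin{lem}\label{lift}
If $(i,j)$ is admissible, then there is an operator $T$ of degree $j-i$ on $\V^S_\la$ such
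that $[T,\psi]=\{\psi_{ij},\psi\}$ on $\V^S_\la$ for all $\psi\in Z$.
\end{lem}
\begin{proof}
We first find an $S_n$-invariant $\ell\in\End V^{\otimes n}$ of degree $j-i$ such that
\begin{equation}\label{ell}
\partial B_{ij}/\partial z_a=[\ell,K^{(a)}],\qquad a=1,\dots,n .
\end{equation}
If $i>N$ or $j=1$, take $\ell=0$. Otherwise, by Lemma~\ref{vanish}, only $k=j-1$ and $k=j$
contribute to \eqref{Bij}. Hence $\partial B_{ij}/\partial z_a=(-1)^{j-1}\sum W_{i,J}$, where the
sum is over $J\ni a$ with $|J|=j-1$. For such $J$,
\[
h_{i-j+1}(K_J)=K^{(a)}h_{i-j}(K_J)+h_{i-j+1}(K_{J\setminus a}).
\]
The last term is killed by $\alpha_J$ on either side, because $W_{i-1,J\setminus a}=0$. Therefore
$W_{i,J}=K^{(a)}W_{i-1,J}=W_{i-1,J}K^{(a)}$, and \eqref{ell} holds for
\[
\ell=(-1)^{j-1}\sum_{|J|=j-1}\ \sum_{b\in J}\rho^{(b)}W_{i-1,J}.
\]

By \eqref{dunkl} and \eqref{ell}, the operator $B_{ij}+\hbar\ell$ commutes with $H_\hbar$ on
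$\V[\hbar]$. Let $\tilde\psi_{ij}\in H_\hbar$ be a homogeneous $S_n$-invariant lift of $\psi_{ij}$.
The operator
\[
T=\hbar^{-1}(\tilde\psi_{ij}-B_{ij}-\hbar\ell)\big|_{\hbar=0}
\]
preserves $\V^S$ and satisfies $[T,\psi]=\{\psi_{ij},\psi\}$. Since this commutator commutes with
$\psi$, the operator $T$ preserves the generalized eigenspaces of every $\psi\in Z$.
\end{proof}

\subsection{Isomorphism $\A_\la\otimes\B^0_\la\to\B_\la$}

\begin{thm}\label{criterion}
Assume that
\begin{equation}\label{cond}
\#\{(i,j)\mid d_i-d_j=m\}\ \ge\ N_{m+1},\qquad m=1,\dots,r-1 .
\end{equation}
Then the pair $(K,\la)$ factorizes.
\end{thm}
\begin{proof}
The involution $\iota$ fixes $p_\la$ and reverses the grading. By dimension, the tangent space
to $\CM$ at $p_\la$ is $\Theta\oplus\iota\Theta$. We claim that the differentials $d\psi_{ij}$ with
admissible $(i,j)$ have no common kernel on $\iota\Theta$.

Suppose they kill $\iota\xi$, where $\xi\in\Theta_m$. Then the $j$-th term of $Q_\xi$ in \eqref{Q}
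vanishes whenever $(j+m,j)$ is admissible. For the other $j$ we have $j+m\le N$ and
$\Sigma_{j-2}-(j-2)\ge m+1$. This forces $m<r$ and $m\le N-j<m+N_{m+1}$. So $Q_\xi=0$ if $m\ge r$.
If $m<r$, then $Q_\xi$ is the product of $(\theta)_m$ and a polynomial of degree less than
$N_{m+1}$. By \eqref{Q}, that polynomial vanishes at every $d_i$ of the form $d_j+m$, so it is
zero by \eqref{cond}. Thus $\xi=0$, and the claim follows.

The corresponding Hamiltonian fields have negative degrees, so their values at $p_\la$ lie
in $\Theta$. By the claim these values span $\Theta$. Lemma~\ref{lift} now gives homogeneous
operators $T_1,\dots,T_n$ on $\V^S_\la$ such that $[T_a,\B_\la]\subset\B_\la$ and
$\det([T_a,w_b])$ is nonzero at $p_\la$. This determinant is homogeneous, hence is a nonzero
constant on $\Omega_\la$. By Lemma~\ref{family} it is invertible in $\B_\la$. Replacing the $T_a$
by homogeneous $\B_\la$-linear combinations, we get $[T_a,w_b]=\delta_{ab}$.

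The operators $T_1$ on $\V^S_\la$ and $\eta=[T_1,\cdot\,]$ on $\B_\la$ have negative degree, so they
are locally nilpotent. Together with $[T_1,w_1]=1$, this gives the Taylor decompositions
\[
\V^S_\la=\ker T_1\otimes\C[w_1],\qquad\B_\la=\ker\eta\otimes\C[w_1].
\]
The algebra $\ker\eta\simeq\B_\la/w_1\B_\la$ preserves $\ker T_1\simeq\V^S_\la/w_1\V^S_\la$ and acts
faithfully on it. The operators $T_2,\dots,T_n$ descend to the quotient, so we can repeat the
argument. After $n$ steps the quotient module is $L_\la(0)$ by Lemma~\ref{family}. The
quotient algebra acts faithfully on it, and so equals $\A_\la$. Finally,
$\C[w_1,\dots,w_n]\simeq\B^0_\la$.
\end{proof}

\begin{cor}\label{positive}
The pair $(K,\la)$ factorizes if $r\le1$, or $K$ has type $(3)$ or $(2,2)$, or no three hooks
of $\la$ have equal length.
\end{cor}
\begin{proof}
In the first two cases \eqref{cond} is empty or trivial. Consider the third. At most $m$ of the
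numbers $d_i$ are less than $m$, and at most two others satisfy
$d_i-m\notin\{d_1,\dots,d_N\}$. So the left side of \eqref{cond} is at least
$N-m-2\ge N_{m+1}$.
\end{proof}

\section{Partitions with three equal hooks}\label{sHooks}

\subsection{Calogero--Moser flows}
Let $\zeta_l$ be the vector field $(\dot X,\dot Y)=(Y^{l-1},0)$ on $\CM$. Up to a constant it is
the Hamiltonian field of $\tr Y^l$. Let $\kappa_k$ be the Hamiltonian field of $\tr XY^{k+1}$,
normalized by $\dot Y=Y^{k+1}$. These fields have degrees $-l$ and $-k$.

\begin{lem}\label{flows}
Consider a point of $\CM$ where all eigenvalues of $Y$ have multiplicity at most two. Then
$Y$ is regular, $\sv$ has a nonzero component in every generalized eigenspace of $Y$, and
$\zeta_1,\dots,\zeta_n$ are linearly independent.
\end{lem}
\begin{proof}
Let $U$ be a generalized eigenspace. The diagonal block on $U$ of the relation
$[Y,X]+1=\sv\sw$ shows that $\sw\sv_U=\dim U$, and that $Y|_U$ is not scalar if $\dim U=2$. This
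proves the first two claims.

A linear relation between the $\zeta_l$ has the form $q(Y)=[A,X]$, $[A,Y]=0$, with $\deg q<n$.
Then $A$ is a polynomial in $Y$ and commutes with $\sv\sw$. After subtracting a scalar,
$A\sv=0$ and $\sw A=0$. If $A|_U\ne0$, then $\dim U=2$, the operator $A|_U$ is nilpotent, and
$\sv_U\in\ker A|_U=AU\subset\ker\sw$. This is impossible, so $A=0$ and $q=0$.
\end{proof}

\subsection{Large Jordan blocks}

\begin{thm}\label{hooks}
The pair $(K,\la)$ factorizes for all $N$ and all nilpotent $K$ if and only if no three hooks
of $\la$ have equal length. If $\la$ has three hooks of equal length, then $\B_\la$ does not
split for the principal nilpotent $K$ and all sufficiently large $N$.
\end{thm}
\begin{proof}
Fix $\la$ and $m$. Let $K$ be principal, $N$ large, and suppose that $\B_\la$ splits. By
Corollary~\ref{positive}, it suffices to prove that $\dim\Theta_m\le2$.

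By Theorem~\ref{regular}, $\B_\la$ is a direct factor of the algebra of functions on the zero
scheme of $Y^N\sv$. By Lemma~\ref{split} and the smoothness of $\CM$, any $\xi\in\Theta_m$ is the
value of a vector field $\eta$ on $\CM$ of degree $-m$ preserving the ideal of that scheme. Fix a
homogeneous connection $\nabla$ on $\Tc$, independent of $N$. Then there is $A\in\End\Tc$ of
degree $-m$ such that $\nabla'=\nabla_\eta-A$ kills $Y^N\sv$.

Let $\Omega^-=\iota\Omega_\la$. By (a), the eigenvalues $y_1,\dots,y_n$ of $Y$ define a finite
surjective map $\Omega^-\to\C^n/S_n$. Near a general point of $\Omega^-$, write $\sv=\sum_a\sv_a$ with
$Y\sv_a=y_a\sv_a$, and put $\phi_a=\eta(y_a)/y_a$. Then
\begin{equation}\label{powers}
\sum_ay_a^N\,(N\phi_a\sv_a+\nabla'\sv_a)=0 .
\end{equation}
The restrictions of $\eta$ and $A$ to $\Omega^-$ have fixed degree. So they lie in
finite-dimensional spaces independent of $N$, and the same holds for the expressions in
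parentheses. The coordinates of these expressions belong to a fixed finite extension of
$\C(y_1,\dots,y_n)$. Choose a basis of the extension and clear denominators. Then \eqref{powers}
becomes a set of relations $\sum_ay_a^Nq_a(y)=0$ with polynomials $q_a$ of bounded degree. For
large $N$, all $q_a$ vanish. Thus $\nabla'\sv_a=-N\phi_a\sv_a$ on $\Omega^-$.

Define $\phi=\sum_{k=0}^{n-1}a_kY^k$, with rational functions $a_k$ on $\Omega^-$, by
$\phi\sv_a=\phi_a\sv_a$. Both $\phi\sv=-\nabla'\sv/N$ and $\phi Y=[\nabla',Y]$ are regular on
$\Omega^-$. Outside a subset of codimension two, either $Y$ has distinct eigenvalues, or $Y$ is
invertible with exactly one double eigenvalue. By Lemma~\ref{flows}, the vectors $Y^k\sv$,
$0\le k<n$, are independent in the first case, and the matrices $Y^{k+1}$ are independent in the
second. Hence all $a_k$ are regular.

Along $\Omega^-$, the field $\eta-\sum_ka_k\kappa_k$ kills all $\tr Y^l$. By Lemma~\ref{flows}, outside
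codimension two the fields $\zeta_1,\dots,\zeta_n$ form a basis of the common kernel of the
differentials $d\tr Y^l$. So this field is a combination of the $\zeta_l$ with regular
coefficients. Evaluating at $p_\la$ and comparing degrees, we find that $\xi$ lies in the span
of $\kappa_m(p_\la)$ and $\zeta_m(p_\la)$.
\end{proof}

\section{Spectral curves}\label{sCurves}

In this section and the next, we assume that $r\ge2$ and $N_2\ge1$. In particular, $N\ge4$.

\subsection{Algebra $\Sc$ and space $\G$}\label{infty}
Regard $P_k(\theta)$, $k=1,\dots,r$, as polynomials of degree $N_k$ with indeterminate
coefficients. Let $\Sc=\bigoplus_k\Sc_k$ be the polynomial algebra in these coefficients, where
the coefficients of $P_k$ have weight $k$. Then $\dim\Sc_1=N-1$. By Lemma~\ref{vanish}, $\Sc$
maps onto every $\A_\la$.

For $d\in\C^N$, define $P_0$ by \eqref{P0} and put $F=\sum_{k=0}^ru^kP_k(\theta)$. Let $\G$ be the
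finite-dimensional space of expressions
\[
G=\sum_{k=-1}^ru^kQ_k(\theta),\qquad Q_k\in\Sc_{k+1}[\theta],
\]
with $\deg Q_k\le N_k$ for $k\ge1$, and $\deg Q_k<N$ for $k\le0$.

In this section $u$ and $\theta$ commute, and $\tau=\log u$. For numerical values of the
coefficients, let $\Gamma$ be the smooth compact model of the curve $F=0$. The Newton boundary
of $F$ at $u=\infty$ joins the points $(\Sigma_j-j,\,N-\Sigma_j)$. Suppose that the coefficients on
this boundary are general. Then the Newton--Puiseux expansions give the following.
\begin{enumerate}
\item[(i)] The points of $\Gamma$ over $u=\infty$ correspond to the Jordan blocks of $K$. At the
$a$-th point, $\theta/u$ is a local parameter and $u$ has a pole of order $\nu_a$. In particular,
$\theta=o(u)$ and $1=O(\theta)$.
\item[(ii)] At these points every monomial $u^k\theta^l$ allowed in $F$ is $O(\theta F_\theta)$.
\end{enumerate}

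\subsection{Periods}
For the rest of this section, $d=\bar d=(1,0,-1,\dots,2-N)$. Let $b,b_1,c$ be the coefficients of
$u,\,u\theta,\,u^2$ in $F$, and write $\Sc=\Sc'[b,b_1,c]$. Then
\[
F/u=b+\phi,\qquad\phi=b_1\theta+cu+\phi_0,\qquad\phi_0\in\Sc'[u^{\pm1},\theta].
\]
Let $\mathcal U$ be the connected domain where $|b_1|$ exceeds the sum of the absolute values of
all other coefficients of $F$. There $F$ does not vanish on the torus $|u|=|\theta|=1$. Define a
linear map from $\Sc[u^{\pm1},\theta,s]$ to holomorphic functions on $\mathcal U$ by
\[
\langle Rs^l\rangle=(-1)^l\,l!\int_{|u|=|\theta|=1}\frac{R\,d\theta\wedge d\tau}{(b+\phi)^{l+1}},
\qquad R\in\Sc[u^{\pm1},\theta].
\]
Let $\G_\infty=\{G\in\G\mid\langle G/u\rangle=0\}$. For all $R\in\Sc[u^{\pm1},\theta,s]$ we have
\begin{equation}\label{stokes}
\langle R_\theta+s\phi_\theta R\rangle=\langle R_\tau+s\phi_\tau R\rangle
=\langle R_s+(b+\phi)R\rangle=0 .
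\end{equation}
The first two identities are Stokes' formula. The third follows from the definition, since a
polynomial in $\theta$ has zero integral.

\begin{lem}\label{indep}
If $R\in\Sc'[u^{\pm1},\theta,s]$ and $\langle R\rangle=0$, then $R=0$.
\end{lem}
\begin{proof}
For $R$ independent of $b,b_1,c$, the derivatives of $\langle R\rangle$ with respect to $b,b_1,c$ are
$\langle sR\rangle$, $\langle s\theta R\rangle$, $\langle suR\rangle$. Hence the elements
$R\in\Sc'[u^{\pm1},\theta,s^{\pm1}]$ with $\langle(s^2u)^kR\rangle=0$ for all large $k$ form an ideal,
which contains the given element. By \eqref{stokes}, this ideal is stable under differentiation
in $\theta,u,s$. If it is nonzero, it therefore contains a nonzero element of $\Sc'$. Then
$\partial_b^k\partial_c^k\langle1\rangle=0$ for large $k$.

Set the generators of $\Sc'$ to zero. The coefficient of $c^k$ in $\langle1\rangle$ becomes a nonzero
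multiple of $\operatorname{Res}_{\theta=-b/b_1}P_0(\theta)^k(b+b_1\theta)^{-2k-1}$. This is a
polynomial in $b$ of degree $k(N-2)\ge k$, a contradiction.
\end{proof}

\begin{lem}\label{exact}
For $G\in\G_\infty$ there is $\Xi\in\Sc[u^{\pm1},\theta]$ such that $d\Xi=G\,d\tau/F_\theta$ on the
curve $F=0$.
\end{lem}
\begin{proof}
We use a reduction of Griffiths--Dwork type. Differentials are taken in $u,\theta$ only, and we
identify a function $R$ with the form $R\,d\theta\wedge d\tau$. Let $\omega_0$ be $G/u$ with $b$
replaced by $-\phi$. The difference $G/u-\omega_0$ is divisible by $b+\phi$, so
$\langle\omega_0\rangle=0$.

Over $\Sc'[u^{\pm1},\theta]$, the functions $\phi_\theta,\phi_\tau$ arise from $b_1,c$ by an invertible
affine change of variables. So we can write, inductively,
\[
\omega_l=R_l+d\phi\wedge\beta_l,\qquad\omega_{l+1}=-d\beta_l,
\]
where $R_l\in\Sc'[u^{\pm1},\theta]$ and $\beta_l$ has smaller degree in $b_1,c$ than $\omega_l$. Then
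$\beta_L=0$ for some $L$. By \eqref{stokes},
$0=\partial_b^L\langle\omega_0\rangle=\langle\sum_ls^{L-l}R_l\rangle$. By Lemma~\ref{indep}, all $R_l$ vanish.

We show by descending induction that $\omega_l=d\phi\wedge(d\Xi_l+q_l(\phi)d\tau)$, where $q_l$ is a
polynomial with coefficients in $\Sc'[b_1,c]$. If this holds for $l+1$, and $\tilde q$ is a
primitive of $q_{l+1}$, then the form $\beta_l-\Xi_{l+1}d\phi+\tilde q(\phi)d\tau$ is closed. A closed
algebraic $1$-form on $\C^*\times\C$ is exact up to a constant multiple of $d\tau$. This gives the
statement for $l$.

On the torus, $b+\phi$ winds once around zero along the $\theta$-circle. Hence
$0=\langle\omega_0\rangle=\pm(2\pi i)^2q_0(-b)$, and $q_0=0$. Take $\Xi=\Xi_0$.
\end{proof}

\subsection{Dimension of $\G_\infty$}

\begin{lem}\label{dim}
We have $\dim\G_\infty\le2N-2$.
\end{lem}
\begin{proof}
Give the generators of $\Sc$ general values. By Bertini's theorem, the curve $F=0$ in $\C^2$ is
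smooth. For $k<r$ we have $u^k\theta=o(u^{k+1})=o(\theta F_\theta)$ at infinity. So the forms
\[
\gamma_k=u^k\,d\tau/F_\theta=-u^{k-1}d\theta/F_u,\qquad k=1,\dots,r-1,
\]
are holomorphic on $\Gamma$. Let $G\in\G_\infty$, and let $\Xi$ be as in Lemma~\ref{exact}. By (i) and
(ii), $d\Xi/d\tau=O(\theta)$ at the points over $u=\infty$. Hence $\Xi=O(\theta)$ there.

Since $N_2\ge1$, we have $u\theta^2=o(u^2\theta)=o(\theta F_\theta)$. Therefore $\Xi\gamma_1$ has poles
only over $u=0$. The residue theorem gives
\[
\sum_{i=1}^N\frac{Q_{-1}(\bar d_i)}{P_0'(\bar d_i)^2}=0 .
\]
So the map $G\mapsto Q_{-1}$ has rank at most $N-1$ on $\G_\infty$.

Suppose that $Q_{-1}=0$. Then $\Xi$ has no poles where $\theta$ is finite. The trace of $\Xi\gamma_k$
under $\theta:\Gamma\to\mathbb P^1$ has at most one simple pole, and so vanishes. Thus
$\operatorname{Tr}(\Xi u^{k-1}/F_u)=0$ for $k=1,\dots,r-1$, where the trace is taken in the
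$r$-dimensional $\C(\theta)$-algebra $\C(\theta)[u]/\langle F\rangle$. These $r-1$ conditions are
independent, and by Euler's formula $\Xi=1$ satisfies them. Hence $\Xi\in\C(\theta)$, and by the
bounds on its poles, $\Xi=a\theta+a'$.

It follows that $G=-a\,uF_u$ on the curve. Both sides have degree less than $N$ in $\theta$, so they
are equal identically. As a function of the coefficients, $a$ satisfies $ab,\,ab_1\in\Sc_2$, whence
$a\in\Sc_1$. So the kernel of the map $G\mapsto Q_{-1}$ has dimension at most $N-1$.
\end{proof}

\section{Monodromy conditions}\label{sMon}

\subsection{Laurent polynomial solutions}

\begin{lem}\label{solutions}
Let $\pi:\B_\la\to\mathcal R$ be a graded homomorphism to a finite-dimensional local commutative
algebra, and set $\deg u=1$. For every $i$, the operator $\pi(\D)$ has a homogeneous solution in
$\mathcal R[u^{\pm1}]$ congruent to $u^{d_i}$ modulo the maximal ideal.
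\end{lem}
\begin{proof}
By \cite[Theorem 1.1]{MTV6}, for distinct numbers $z_a$ all $V^{\otimes n}$-valued solutions of
$\D f=0$ are polynomials. The monodromy along a circle enclosing all $z_a$ is holomorphic in $z$,
hence is identically trivial. So the equation has trivial monodromy on the modules
$\V/\langle z_1,\dots,z_n\rangle^k\V$. This property passes to direct sums and subquotients of
$Z$-modules.

The $Z$-module $\B_\la$ embeds in a finite sum of copies of $\V$, and $\pi$ kills all elements of
large degree. So the monodromy is trivial on $\pi(\B_\la)$. It is then trivial on $\mathcal R$, which
is a quotient of a sum of copies of $\pi(\B_\la)$. Therefore the solution $u^{d_i}$ over the residue
field lifts to a single-valued solution on $\C^*$. Take the part of degree $d_i$ of its Laurent
series.
\end{proof}

\subsection{Polynomials $E$ and $E'$}
For an integer $g\ge2$, let $\Pi_g\subset\C^N$ be the hyperplane $d_1-d_2=g$. Let $\Pi_g^\circ$ be its
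open subset where $P_0(d_2-1)P_0(d_1+1)\ne0$. For $d\in\Pi^\circ_g$ and $G\in\G$, define matrices
with indices $l,j\in I=\{d_2,d_2+1,\dots,d_1-1\}$ by
\begin{align*}
M_{lj}&=P_{l-j+1}(j),\\
M'_{lj}&=Q_{l-j+1}(j)-\delta_{j,d_2}\frac{P_{l-d_2+2}(d_2-1)\,Q_{-1}(d_2)}{P_0(d_2-1)}
-\delta_{l,d_1-1}\frac{Q_{-1}(d_1+1)\,P_{d_1-j+1}(j)}{P_0(d_1+1)} .
\end{align*}
Polynomials $P_k,Q_k$ not occurring in $F,G$ are zero. Put
\[
E=\det M\in\Sc_g,\qquad E'(G)=\tr(M'\operatorname{adj}M)\in\Sc_{g+1}.
\]
The polynomial $E$ is monic of degree $g$ in $b$. Let
\[
\G_d=\{G\in\G\mid E'(G)\in\Sc_1E\}.
\]
By the homogeneity of $E$, the space $\G_d$ contains the $(N-1)$-dimensional space
$\Sc_1\cdot\sum_kku^kP_k$, on which $Q_{-1}=0$.

\begin{lem}\label{relations}
Let $\la$ be a partition with $d\in\Pi_g^\circ$, and $\eta$ a derivation of $\B_\la$ of degree $-1$.
Let $G\in\G$ lift the image of $\eta(u^N\D)$ under $\B_\la\to\A_\la$. Then $E$ and $E'(G)$ vanish
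in $\A_\la$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{solutions} to the map $1+\ep\eta$ from $\B_\la$ to $\A_\la[\ep]/\langle\ep^2\rangle$,
where $\deg\ep=1$. The operator $F+\ep G$ has a solution $\sum_jf_ju^j$ of degree $d_2$ with
$f_{d_2}$ invertible. The algebra $\A_\la$ has no elements of positive degree. So $f_j=0$ for
$j<d_2-1$, and $f_{d_2-1}\in\C\ep$. Subtracting a multiple of the solution of degree $d_1$, we may
assume that $f_{d_1}=0$.

The coefficients of $u^{d_2-1}$ and $u^{d_1+1}$ in the equation give
\[
f_{d_2-1}=-\ep\,\frac{Q_{-1}(d_2)f_{d_2}}{P_0(d_2-1)},\qquad
\ep f_{d_1+1}=-\ep\sum_{j\in I}\frac{P_{d_1-j+1}(j)f_j}{P_0(d_1+1)} .
\]
The coefficients of $u^{l+1}$, $l\in I$, now say that $M+\ep M'$ kills the vector $(f_j)_{j\in I}$.
This vector has an invertible entry, so $\det(M+\ep M')=E+\ep E'(G)$ is zero.
\end{proof}

\subsection{Relations in $\A_\la$}

\begin{lem}\label{faithful}
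For all partitions $\la$ with $d\in\Pi_g$ outside an algebraic hypersurface of $\Pi_g$, the kernel of
the map $\Sc_{g+1}\to\A_\la$ is $\Sc_1E$.
\end{lem}
\begin{proof}
Let $\hat\Sc=\Sc\otimes\C[\Pi_g]$. We first check that $E$ is irreducible in $\hat\Sc$. Suppose it is a
product of two nonconstant factors, which we may take monic in $b$. For $P_2=\dots=P_r=0$ we have
$E=\prod_{j\in I}P_1(j)$, so some $P_1(j)$ and $P_1(j+1)$ belong to different factors. Both factors
vanish if in addition $P_1=(\theta-j)(\theta-j-1)$. But at this point
$\partial E/\partial c=-P_0(j+1)\prod_{l\ne j,j+1}P_1(l)$, which is nonzero for general $d$. This is a
contradiction.

For $d\in\Pi_g$, let $\mathcal M_d$ be the generalized Verma module with highest weight
$\la_i=d_i-N+i$, induced from the $g$-dimensional module of the Levi subalgebra
$\gl_2\oplus\C^{N-2}$. The algebra $\hat\Sc$ acts on the evaluation modules $\mathcal M_d(0)$. Let
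$\mathfrak a$ be their common annihilator. Each matrix coefficient in a Poincar\'e--Birkhoff--Witt
basis is a polynomial in $d$. It is also a matrix coefficient of $L_\la$, provided $\la$ is a
partition with sufficiently large $\la_i-\la_{i+1}$, $i\ge2$. So $E\in\mathfrak a$ by
Lemma~\ref{relations} with $\eta=0$. We claim that $\mathfrak a=\langle E\rangle$. Since $E$ is
irreducible, it suffices to prove that
\begin{equation}\label{krull}
\dim\hat\Sc/\mathfrak a\ \ge\ \dim\Sc+N-2
\end{equation}
for the Krull dimensions.

The common annihilator of the $\mathcal M_d$ in $U(\gl_N)$ is $GL_N$-stable. The action on the highest
weight vector shows that the symbols of its elements vanish on diagonal matrices with
$X_{11}=X_{22}$. So they vanish on the set $\mathcal X$ of diagonalizable matrices with a repeated
eigenvalue. The symbols of the evaluations of the $B_{ij}$ are the coefficients of
$\det(\theta-uK-X)$. Hence \eqref{krull} follows if these determinants, for $X\in\mathcal X$, form a
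family of dimension $\dim\Sc+N-2$.

That is the dimension of the family of polynomials $F$, with arbitrary monic $P_0$, for which the
curve $F=0$ is singular at a point of the line $u=0$. A general such $F$ satisfies (i) of
Section~\ref{infty}. Its singular point on $u=0$ is a node with both branches transversal to the
line, so $u:\Gamma\to\mathbb P^1$ is unramified over $0$. As in \cite{BNR}, take a line bundle on
$\Gamma$ whose direct image under $u$ is trivial. (Twist a line bundle without cohomology by
$u^*\O(1)$.) Multiplication by $\theta$ on the direct image is a matrix $uK'+X$ with characteristic
polynomial $F$. The matrix $K'$ is the action of $\theta/u$ on the fiber over $\infty$, so by (i) it is
conjugate to $K$. The fiber over $0$ is reduced, so $X\in\mathcal X$. This proves the claim.

The part of weight $g+1$ of $\hat\Sc/\langle E\rangle$ is a free $\C[\Pi_g]$-module of finite rank. By the
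claim, finitely many matrix coefficients define an injective map on it. That map remains
injective after specialization outside a hypersurface. Add to the hypersurface the hyperplanes
on which some $\la_i-\la_{i+1}$, $i\ge2$, is small.
\end{proof}

\subsection{The limit $g\to\infty$}

\begin{lem}\label{limit}
For all large $g$, we have $\dim\G_d\le2N-2$ on a nonempty Zariski open subset of $\Pi^\circ_g$.
\end{lem}
\begin{proof}
Since $E$ is monic in $b$, the space $\G_d$ is given by linear equations with coefficients regular on
$\Pi_g^\circ$. So it suffices to treat $d=g\bar d$. Replace $P_k(\theta)$ by $g^{-N}P_k(g\theta)$, and
likewise for $Q_k$. This rescales the generators of $\Sc$ and preserves $\G$. Now $P_0$ has the roots
$\bar d_i$. Up to a common factor, $M_{lj}=P_{l-j+1}(j/g)$, and $M'_{lj}=Q_{l-j+1}(j/g)$ outside two
corners of bounded size. By Lemma~\ref{dim} and the compactness of Grassmannians, it is enough to
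show the following: if $G_g\in\G_{g\bar d}$ tend to $G$ along a sequence $g\to\infty$, then
$G\in\G_\infty$.

For $G_g$ we have $\tr(M'M^{-1})\in\Sc_1$. Expand $M^{-1}$ in a geometric series around the diagonal
part of $M$, and take the coefficient of a fixed monomial in the coefficients of $P_2,\dots,P_r$.
The result is a sum over closed paths in $I$. The monomial bounds the number of upward steps, so
the paths have length bounded independently of $g$. We obtain an identity
\begin{equation}\label{riemann}
\sum_{L\le j<g-L}\Phi_g(j/g)=R_g ,
\end{equation}
where $L$ does not depend on $g$, and $\Phi_g(j/g)$ is the contribution of the paths based at $j$. The
right side collects the element of $\Sc_1$ and the paths based near the ends of $I$. It is a rational
function of $b$ of bounded degree.

Expand $G/F$ in powers of $(F-uP_1)/uP_1$, take the constant term in $u$, and let $\Phi(\theta)$ be the
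coefficient of the same monomial. It is a rational function whose denominator is a power of
$P_1(\theta)$. If $P_1$ has no roots in $[0,1]$, then $\Phi_g\to\Phi$ uniformly on $[0,1]$ and locally
uniformly in $P_1$. Divide \eqref{riemann} by $g$. A locally uniform limit of rational functions of
bounded degree is rational, so $\int_0^1\Phi\,d\theta$ is rational in $b$.

Let $b$ go around a value at which $P_1$ has a simple root at $\theta=1$ and no other roots in $[0,1]$.
The integral changes by $\pm2\pi i$ times the residue of $\Phi$ at the moving root. So this residue
is zero. The variety of pairs consisting of $P_1$ and one of its roots is irreducible. Hence all
residues of $\Phi$ vanish. On $\mathcal U$ the expansion of $G/F$ converges uniformly on the torus,
and summing over the monomials gives $\langle G/u\rangle=0$.
\end{proof}

\section{Comparison of the algebras $\B_\la$ and $\A_\la\otimes\B^0_\la$}\label{sComp}

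\begin{thm}\label{main}
For a nilpotent $N\times N$ matrix $K$, the following are equivalent.
\begin{enumerate}
\item[(1)] The pair $(K,\la)$ factorizes for every partition $\la$ with at most $N$ parts.
\item[(2)] The algebra $\B_\la$ splits for every such $\la$.
\item[(3)] The matrix $K$ has rank at most one, or has Jordan type $(3)$ or $(2,2)$.
\end{enumerate}
If {\rm(3)} fails, then for every sufficiently large $g$ the algebra $\B_\la$ does not split for any
partition in the hyperplane $\la_1-\la_2=g-1$ outside an algebraic hypersurface of that hyperplane.
\end{thm}
\begin{proof}
Statement (3) implies (1) by Corollary~\ref{positive}, and (1) implies (2).

Suppose that (3) fails. Then $r\ge2$ and $N_2\ge1$. Take $g$ large, and a partition $\la$ with
$d\in\Pi^\circ_g$ for which the conclusions of Lemmas~\ref{faithful} and \ref{limit} hold and
$\la_1>\dots>\la_N>0$. These requirements exclude only a hypersurface. By \eqref{Q}, every polynomial
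of degree less than $N$ equals $Q_\xi$ for some $\xi\in\Theta_1$.

Assume that $\B_\la$ splits. By Lemmas~\ref{split}, \ref{relations} and \ref{faithful}, each $Q_\xi$ is
the term $Q_{-1}$ of an element of $\G_d$. So the map $G\mapsto Q_{-1}$ has rank $N$ on $\G_d$. Its
kernel contains $\Sc_1\cdot\sum_kku^kP_k$. Hence $\dim\G_d\ge2N-1$, contrary to Lemma~\ref{limit}.
\end{proof}

\begin{cor}
Let $K$ be principal nilpotent. Then $\V^S_\la$ is the regular representation of $\B_\la$ for all $N$
and $\la$. It is the regular representation of $\A_\la\otimes\O_\la$ for all $\la$ if and only if
$N\le3$.
\end{cor}
\begin{proof}
Combine Theorems~\ref{regular} and \ref{main}.
\end{proof}

\end{document}
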